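\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsfonts,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{se}[thm]{}

\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\newcommand{\isomto}{\overset{\sim}{\rightarrow}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Graph Reconstruction from Time Evolutions]{Graph Reconstruction from Time Evolutions:\\ Two Base Points Suffice, One Does Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

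\subjclass[2020]{05C60, 37B10, 46L55, 53C24, 82B10}
\keywords{\normalfont graph reconstruction, quantum statistical mechanics, boundary operator algebra, geodesic flow, shift of finite type}

\begin{abstract} \noindent Cornelissen and Marcolli reconstructed a graph from its boundary $C^*$-algebra, the time evolution attached to a base point, and a non-involutive subalgebra. They asked whether the subalgebra is needed. We show that it is not needed if one uses two suitable base points, or one time evolution that is an irrational average of the two. With one base point, reconstruction fails: for every $d\geq3$ there are exponentially large families of non-isomorphic simple $d$-regular graphs with isomorphic systems. These isomorphisms even preserve the Cartan subalgebras, and the graphs have conjugate geodesic flows.
\end{abstract}

\maketitle

\section{Introduction}

An operator algebra attached to a geometric object tends to forget most of the geometry, and one may try to restore what is lost by equipping the algebra with a dynamics. For finite graphs, this was carried out by Cornelissen and Marcolli \cite{CM}. The boundary operator algebra of a graph only knows the first Betti number, but together with a time evolution and a certain non-involutive subalgebra, it determines the graph. In this paper, we find out how much dynamics is required if no subalgebra is given.

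\begin{se} We begin with notation. A \emph{graph} $X$ is finite, connected and unoriented, and may have loops and multiple edges. Let $VX$ be its set of vertices and $\mathbf{E}X$ its set of oriented edges. An oriented edge $e$ has an origin $o(e)$, a terminus $\tau(e)$ and an inverse $\bar e\neq e$. We suppose that all degrees are at least two and that the first Betti number satisfies $g_X>1$. The fundamental group $\Gamma_X$ acts on the universal covering tree $T_X$ and on its boundary $\Lambda_X$.

The \emph{edge adjacency matrix} $\TT_X$ is indexed by $\mathbf{E}X$. Its $(e,f)$-entry is $1$ if $\tau(e)=o(f)$ and $f\neq\bar e$, and $0$ otherwise. Under our assumptions it is irreducible \cite{KS} and not a permutation matrix. The \emph{geodesic flow} of $X$ is the two-sided shift of finite type defined by $\TT_X$, that is, the shift on bi-infinite non-backtracking walks.
\end{se}

\begin{se} The \emph{boundary operator algebra} is $A_X=C(\Lambda_X)\rtimes\Gamma_X$, with unitaries $\mu_\gamma$ satisfying $\mu_\gamma f\mu_\gamma^*=f\circ\gamma^{-1}$. Let $B(x,y,\xi)=\lim_{z\to\xi}(\dist(x,z)-\dist(y,z))$ be the Busemann function. Each vertex $x$ of $T_X$ defines a \emph{time evolution}
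$$\sigma^x_s(f\mu_\gamma)=e^{isB(x,\gamma x,\cdot)}f\mu_\gamma\qquad(s\in\R).$$
(This is the time evolution of \cite{CM}; our covariance relation requires $\gamma$ where that paper writes $\gamma^{-1}$.) An isomorphism of such \emph{quantum statistical mechanical systems} is a $*$-isomorphism that intertwines the time evolutions. Up to isomorphism, $(A_X,C(\Lambda_X),\sigma^x)$ depends only on the image $v\in VX$ of $x$, so we also write $\sigma^v$.

Choose free generators $\gamma_i$ of $\Gamma_X$, and let $A_X^\dagger$ be the closed non-involutive algebra generated by $C(\Lambda_X)$ and the $\mu_{\gamma_i}$. The reconstruction theorem of \cite[Theorem 1.6, Remark 3.2]{CM} says that graphs of minimal degree at least three are isomorphic if some isomorphism $(A_X,\sigma^x)\isomto(A_Y,\sigma^y)$ maps $A_X^\dagger$ onto $A_Y^\dagger$. In \cite[Remark 3.3]{CM} it is asked whether this last condition can be omitted.
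\end{se}

\begin{se} For vertices $x,x'$ of $T_X$, let $w(x,x')$ be the walk in $X$ that lies under the geodesic from $x$ to $x'$. We call $(x,x')$ \emph{filling} if this walk visits every vertex of $X$. Since $\TT_X$ is irreducible, for every $x$ there is a filling pair $(x,\gamma x)$ with $\gamma\in\Gamma_X$. Fix an irrational number $\omega$ once and for all. The evolutions $\sigma^x$ and $\sigma^{x'}$ commute, so
$$\sigma^{x,x'}_s:=\sigma^x_{(1-\omega)s}\circ\sigma^{x'}_{\omega s}$$
is again a time evolution. It differs from $\sigma^x$ by a bounded perturbation of the Hamiltonian, of norm $|\omega|\dist(x,x')$, which can be as small as we like. Our first theorem says that it determines the graph without the help of any subalgebra.
\end{se}

\begin{thm}\label{two}
Let $X$ and $Y$ be graphs with $g_X,g_Y>1$ and all degrees at least two. Let $(x,x')$ be a filling pair in $T_X$, and let $(y,y')$ be any pair of vertices of $T_Y$. The following are equivalent:
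\begin{enumerate}
\item[\textup{(a)}] the systems $(A_X,\sigma^{x,x'})$ and $(A_Y,\sigma^{y,y'})$ are isomorphic;
\item[\textup{(b)}] some $*$-isomorphism $A_X\isomto A_Y$ intertwines $\sigma^x$ with $\sigma^y$ and $\sigma^{x'}$ with $\sigma^{y'}$;
\item[\textup{(c)}] some graph isomorphism $X\isomto Y$ maps $w(x,x')$ to $w(y,y')$.
\end{enumerate}
In particular, $X\cong Y$ if and only if some $*$-isomorphism $A_X\isomto A_Y$ carries the set $\{\sigma^x\}_{x\in T_X}$ onto the set $\{\sigma^y\}_{y\in T_Y}$.
\end{thm}

The last criterion involves no choice of base point or generators. The proof uses equivariant $K$-theory, in place of KMS-states and measure-theoretic rigidity. We show in \ref{dagger} that an isomorphism of systems which preserves the dagger algebras satisfies (b) for some filling pair. Thus the theorem contains the reconstruction theorem quoted above.

The number of base points cannot be lowered, and the question of Cornelissen and Marcolli has a negative answer. This remains so if one keeps the Cartan subalgebra $C(\Lambda_X)=A_X^\dagger\cap(A_X^\dagger)^*$, and if one knows the system at each base point separately.

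\begin{thm}\label{one}
For every $d\geq3$ there is an integer $c_d$ with the following property. For all large $k$, there are at least $\binom{2k}{k}/(24k)$ pairwise non-isomorphic simple $d$-regular graphs on $c_dk$ vertices such that, for any two of them, $X$ and $Y$:
\begin{enumerate}
\item[\textup{(a)}] there is a bijection $VX\to VY$, $v\mapsto v'$, such that for every $v$ there is an isomorphism $(A_X,\sigma^v)\isomto(A_Y,\sigma^{v'})$ that maps $C(\Lambda_X)$ onto $C(\Lambda_Y)$;
\item[\textup{(b)}] there is an isomorphism between the Cuntz--Krieger algebras of $\TT_X$ and $\TT_Y$ that preserves the gauge actions and the diagonal subalgebras;
\item[\textup{(c)}] the geodesic flows of $X$ and $Y$ are topologically conjugate.
\end{enumerate}
\end{thm}

Part (b) settles the problem of \cite[Remark 3.4]{CM} in the case of the edge adjacency algebra with its gauge action. By (c), the conjugacy rigidity of closed negatively curved surfaces \cite{Croke,Otal} has no counterpart for graphs.

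The graphs arise from one another by replacing subgraphs by their mirror images, two at a time. Their edge adjacency matrices are intertwined by a transplantation in the spirit of Sunada and B\'erard \cite{Sunada,Berard}. The main work is to turn this linear map into a conjugacy, which is done by a perturbation result for shifts of finite type (Proposition \ref{stab}). We use the elementary operations on polynomial matrices that go back to Kim, Roush and Wagoner and are developed in \cite{BW}. Related ideas are the truncation of power series in \cite{KOR}, and the path method for matrices over dense subrings of $\R$ in \cite{BKR}.

\begin{remark}
Cornelissen and Kool \cite{CorKool} continued the measure-theoretic approach of \cite{CM}; there, an equivariant boundary map is part of the data. For directed graphs, Brownlowe, Laca, Robertson and Sims \cite{BLRS} obtain reconstruction from the Toeplitz algebra, with the action of a torus that has one circle for each vertex. Gauge-equivariant stable isomorphism of Cuntz--Krieger algebras of primitive matrices amounts to shift equivalence, by Bratteli and Kishimoto \cite{BK}. If the diagonal is preserved, it amounts to conjugacy, by Carlsen and Rout \cite{CR}, and this is strictly stronger \cite{KR}. These results do not decide whether either relation can hold between the edge adjacency matrices of two different graphs.
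\end{remark}

\section{Proof of Theorem \ref{two}}

The commuting $2\pi$-periodic evolutions $\sigma^x$ and $\sigma^{x'}$ define an action of a two-dimensional torus, in which the line $s\mapsto((1-\omega)s,\omega s)$ is dense. Hence (a) and (b) are equivalent. An isomorphism as in (c) lifts to an equivariant isomorphism of trees that maps $(x,x')$ to $(y,y')$, and this gives (b). It remains to prove that (b) implies (c).

\begin{se}[The boundary algebra as a corner]\label{corner}
The Cuntz--Krieger algebra $\mathcal O_X$ of $\TT_X$ is simple \cite{CK}. It is the $C^*$-algebra of the groupoid of triples $(\alpha z,|\alpha|-|\beta|,\beta z)$, where $\alpha z$ and $\beta z$ are infinite non-backtracking walks with a common tail $z$. The middle coordinate is the cocycle that defines the gauge action.

Let $x$ lie above $v$. Projecting rays from $x$ identifies $\Lambda_X$ with the set of infinite non-backtracking walks from $v$. For $\gamma\in\Gamma_X$ and $\xi\in\Lambda_X$, the rays from $x$ and from $\gamma x$ to $\xi$ merge. Thus $\xi=\alpha z$ and $\gamma^{-1}\xi=\beta z$, with $|\alpha|-|\beta|=B(x,\gamma x,\xi)$. Conversely, this triple determines $\gamma=\alpha\beta^{-1}\in\pi_1(X,v)$. So the transformation groupoid of $(\Lambda_X,\Gamma_X)$ is the restriction of the above groupoid to the walks from $v$. In other words, $(A_X,\sigma^x)$ is a full invariant corner of $\mathcal O_X$ with its gauge action.
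\end{se}

\begin{se}[Equivariant $K$-theory]
It follows that the circle-equivariant $K_0$-group of $(A_X,\sigma^x)$ equals that of $\mathcal O_X$. The latter is Krieger's dimension module $\mathcal D_X$ (see \cite[\S7]{CDE}). Over the representation ring $\Z[t,t^{-1}]$ of the circle, it has generators $[e]$ for $e\in\mathbf EX$ and relations $[e]=t\sum_f\TT_X(e,f)[f]$. The characteristic function of the walks that begin with $e_1\cdots e_k$ has class $t^{k-1}[e_k]$. Put
$$[v]=\sum_{o(e)=v}[e],\qquad \langle v\rangle=\sum_{\tau(e)=v}[e],\qquad q_v=\deg v-1,$$
and let $n_{vw}$ be the number of oriented edges from $v$ to $w$. The unit of $A_X$ has class $[v]$, where $v$ lies under $x$. The relations read
\begin{equation}\label{edge} [e]=t\,([\tau(e)]-[\bar e]). \end{equation}
Summing first over $\tau(e)=v$ and then over $o(e)=v$ gives, for every vertex $v$,
\begin{equation}\label{vertex} \langle v\rangle=q_v\,t\,[v],\qquad (1+q_vt^2)[v]=t\sum_w n_{vw}[w]. \end{equation}
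The Ihara--Bass formula \cite{Bass} gives $\det\TT_X=\pm\prod q_v\neq0$. Hence the $[e]$ form a basis of the $\mathbf Q$-vector space $\mathcal D_X\otimes\mathbf Q$. In particular, the $[v]$ are linearly independent over $\mathbf Q$.
\end{se}

\begin{se}[The second time evolution]\label{second}
Let $\varphi$ be as in (b). Since it intertwines $\sigma^x$ and $\sigma^y$, it induces a module isomorphism $\varphi_*\colon\mathcal D_X\isomto\mathcal D_Y$. Put $h=B(x,x',\cdot)$ and $h'=B(y,y',\cdot)$. The cocycle identity for $B$ shows that
$$\sigma^{x'}_s=\Ad(e^{-ish})\circ\sigma^x_s,$$
and similarly for $Y$. Therefore $e^{is\varphi(h)}$ and $e^{ish'}$ define the same inner automorphism for all $s$. As $A_Y$ is simple, $\varphi(h)-h'$ is a scalar. The extreme values of $h$ are $\pm\ell$, where $\ell=\dist(x,x')$, and those of $h'$ are $\pm\dist(y,y')$. Hence $\varphi(h)=h'$ and $\dist(y,y')=\ell$.

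Let $w(x,x')$ have edges $e_1,\dots,e_\ell$ and vertices $v_0,\dots,v_\ell$, and use primes for those of $w(y,y')$. The set $\{h\geq2k-\ell\}$ consists of the walks that begin with $e_1\cdots e_k$. Since $\varphi$ matches the spectral projections of $h$ and $h'$, we get $\varphi_*[e_k]=[e'_k]$. Also $\varphi_*[v_0]=[v_0']$, because $\varphi$ is unital. By \eqref{edge},
$$[\bar e_k]=t\,([v_{k-1}]-[e_k]),\qquad [v_k]=t^{-1}[e_k]+[\bar e_k].$$
By induction, $\varphi_*[\bar e_k]=[\bar{e'_k}]$ and $\varphi_*[v_k]=[v_k']$ for all $k$. Distinct vertices have distinct classes, and so do distinct oriented edges. Hence
\begin{equation}\label{partial} v_k\mapsto v_k',\qquad e_k\mapsto e_k',\qquad \bar e_k\mapsto\bar{e'_k} \end{equation}
is a well-defined embedding into $Y$ of the subgraph traced out by $w(x,x')$.
\end{se}

\begin{se}[The remaining edges]
Comparing the ranks of $\mathcal D_X$ and $\mathcal D_Y$ gives $|\mathbf EX|=|\mathbf EY|$. Moreover $g_X=g_Y$, because $K_0(A_X)$ has rank $g_X$ \cite{R} (suppressing vertices of degree two changes neither $A_X$ nor $g_X$). So $|VX|=|VY|$. As $(x,x')$ is filling, \eqref{partial} is a bijection on vertices, by which we identify $VX$ with $VY$. Subtracting the second relation in \eqref{vertex} for $Y$ from that for $X$, we find that
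\begin{equation}\label{diff} (q_v-q'_v)\,t\,[v]=\sum_w(n_{vw}-n'_{vw})[w] \end{equation}
holds both in $\mathcal D_X$ and in $\mathcal D_Y$.

Suppose that $q_v\neq q_v'$. Then in both graphs, $\langle v\rangle$ is a rational combination of the $[w]$. In terms of the basis $[e]$, this says that if one edge from a vertex $w$ ends at $v$, then all edges from $w$ do. By connectedness, every edge is incident to $v$. The degree sums of $X$ and $Y$ agree, so there is a second vertex $\tilde v$ with $q_{\tilde v}\neq q'_{\tilde v}$. Then in both graphs all edges join $v$ to $\tilde v$. This forces $q_v=q'_v$, a contradiction.

So $q_v=q'_v$ for all $v$, and \eqref{diff} gives $n_{vw}=n'_{vw}$ for all $v,w$. Hence \eqref{partial} extends to an isomorphism $X\isomto Y$, which proves (c). \hfill$\Box$
\end{se}

\begin{se}[Comparison with the dagger algebra]\label{dagger}
Let $\varphi\colon(A_X,\sigma^x)\isomto(A_Y,\sigma^y)$ map $A_X^\dagger$ onto $A_Y^\dagger$. We show that $\varphi$ satisfies (b) for a filling pair.

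The map $\varphi$ preserves $A^\dagger\cap(A^\dagger)^*=C(\Lambda)$, and the boundary actions are topologically free. By \cite{Renault}, $\varphi$ induces an isomorphism $(\gamma,\xi)\mapsto(c(\gamma,\xi),\Phi(\xi))$ of transformation groupoids, which takes the support of an element of $A_X$ to the support of its image. This isomorphism preserves the pairs in which $\gamma$ is a positive word. Hence it preserves the indecomposable ones among them, in which $\gamma$ is a generator. Call the generators and their inverses \emph{letters}. Then each $c(\cdot,\xi)$ is a bijection on letters, and by the cocycle identity it is a length-preserving bijection on reduced words. We write boundary points as infinite reduced words $\xi=\xi_1\xi_2\cdots$.

Choose $N\geq 1$ such that $c(a,\xi)$, for $a$ a letter, depends only on $a$ and $\xi_1\cdots\xi_N$. Let $C$ be the cylinder of $\xi_1\cdots\xi_N$, let $a\neq\xi_1^{-1}$, and let $\gamma$ run through the reduced words that end in $a$. Then $c(\gamma,\cdot)$ is constant on $C$, and its value runs through all reduced words that end in $c(a,\xi)$. The diameter of $c(\gamma,\xi)\Phi(C)=\Phi(\gamma C)$ tends to zero as $|\gamma|\to\infty$. On the other hand, the inverse of a long prefix of $\Phi(\xi)$ maps $\Phi(C)$ to a set that contains a one-letter cylinder. So $c(a,\xi)\neq\Phi(\xi)_1^{-1}$. By bijectivity, $c(\xi_1^{-1},\xi)=\Phi(\xi)_1^{-1}$, so $\Phi$ conjugates the one-sided shifts.

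We now argue as in Williams' classification of one-sided shifts \cite{Williams}. The set
$$\{\Phi(a\xi)_1 : a\neq\xi_1^{-1}\}$$
consists of all letters except $\Phi(\xi)_1^{-1}$. Hence if $\Phi(\xi)_1$ depends only on the first $m\geq2$ letters of $\xi$, it depends only on the first $m-1$. So $\Phi(\xi)_1=\alpha(\xi_1)$ for a bijection $\alpha$ of letters, and the same set shows that $\alpha(a^{-1})=\alpha(a)^{-1}$. Thus $\alpha$ extends to a group isomorphism with $c(\gamma,\xi)=\alpha(\gamma)$, and $\varphi(\mu_\gamma)=f_\gamma\mu_{\alpha(\gamma)}$ for unitaries $f_\gamma\in C(\Lambda_Y)$.

Finally, $\sigma^{\gamma x}=\Ad\mu_\gamma\circ\sigma^x\circ\Ad\mu_\gamma^*$, and $\Ad f_\gamma$ commutes with all our time evolutions. Hence $\varphi$ intertwines $\sigma^{\gamma x}$ and $\sigma^{\alpha(\gamma)y}$ for every $\gamma$, and we may take $(x,\gamma x)$ to be filling.
\end{se}

\section{Proof of Theorem \ref{one}}

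We first prove the perturbation result (\ref{pres}--\ref{stab}). Then we construct the graphs (\ref{block}--\ref{graphs}) and apply the result to them (\ref{flip}--\ref{end}). Throughout, $e_{ij}(f)$, for $i\neq j$, is the identity matrix with an extra entry $f$ in position $(i,j)$. Inequalities between matrices of polynomials or power series are meant coefficientwise.

\begin{se}[Presentations and moves]\label{pres}
A \emph{presentation} is a finite square matrix $M\geq0$ over $t\Z[t]$, with a distinguished index $*$ whose column is zero. We call the indices \emph{states}, and we read each monomial $t^k$ of $M_{ij}$ as an \emph{arrow} of length $k$ from $i$ to $j$. A presentation defines two objects.
\begin{itemize}
\item The two-sided shift on bi-infinite paths, after each arrow of length $k$ is subdivided into $k$ steps.
\item The groupoid of triples $(\alpha z,|\alpha|-|\beta|,\beta z)$, with the middle coordinate as a cocycle. Here $\alpha$ and $\beta$ are finite paths from $*$ to a common state, $|\cdot|$ is the total length, and $z$ is an infinite path from that state. The basic open sets are obtained by fixing $\alpha$ and $\beta$.
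\end{itemize}

Let $a$ be an arrow of length $k$ from $i$ to $j\neq i$. The \emph{row move} at $a$ deletes $a$ and adds an arrow $ab$, of length $k+|b|$, for each arrow $b$ that leaves $j$. If $i\neq *$, the \emph{column move} at $a$ deletes $a$ and adds an arrow $ba$ for each arrow $b$ that enters $i$. The new presentation $M'$ is given by
$$I-M'=e_{ij}(t^k)(I-M),\qquad\text{respectively}\qquad I-M'=(I-M)e_{ij}(t^k).$$
We write $\sim$ for the equivalence relation generated by these moves.

Equivalent presentations have conjugate shifts and isomorphic groupoids with cocycle (compare \cite{BW}). Indeed, $a$ never follows itself. So merging each occurrence of $a$ with the next, respectively the previous, arrow is a homeomorphism on bi-infinite paths and on infinite paths from $*$, and it preserves lengths. In a triple $(\alpha z,|\alpha|-|\beta|,\beta z)$, we can move at most one arrow from $z$ to both $\alpha$ and $\beta$ so that no merged pair is cut. Hence the groupoids correspond, together with their topologies.

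For a graph $X$, let $M(X,v)$ be the matrix $t\TT_X$ extended by a state $*$, with one arrow of length one from $*$ to each $e$ with $o(e)=v$. By \ref{corner}, its groupoid yields $(A_X,C(\Lambda_X),\sigma^v)$. Define $M(X)$ in the same way, with one arrow from $*$ to every $e$. Its groupoid yields $\mathcal O_X$ with its diagonal and gauge action. In both cases, the shift is the geodesic flow.
\end{se}

\begin{se}[Pushing]\label{push}
Consider a block decomposition
\begin{equation}\label{blocks} M=\begin{pmatrix}D&P\\Q&tZ\end{pmatrix},\qquad \hat M:=D+P(I-tZ)^{-1}Q, \end{equation}
where $Z$ is an integer matrix and $*$ belongs to the first block. The entries of $\hat M$ are power series. Suppose that $M$ is a presentation and $0\leq P^\bullet\leq P$. The row moves at the arrows of $P^\bullet$ replace the summand $P^\bullet$ of $P$ by $P^\bullet tZ$, and add $P^\bullet Q$ to $D$. Likewise, column moves replace a summand $Q^\bullet$ of $Q$ by $tZQ^\bullet$, and add $PQ^\bullet$ to $D$. We call this \emph{pushing}. It does not change $\hat M$.
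\end{se}

\begin{se}[Admissible matrices]\label{adm}
Fix a set of states $\{*\}\sqcup\sS\sqcup\sZ$ with $|\sS|\geq3$, and a primitive non-negative integer matrix $Z$ indexed by $\sZ$. Let $\lambda>1$ be its Perron eigenvalue, with positive left and right eigenvectors $l$ and $r$ such that $lr=1$. Thus $\lambda^{-N}Z^N\to rl$.

Let $M$ be a matrix over $t\Z[t]$ of the form \eqref{blocks}, whose column at $*$ is zero. Its coefficients may be negative. We call $M$ \emph{admissible} if
\begin{itemize}
\item $\hat M\geq0$;
\item all entries of $P(1/\lambda)\,r$ are positive;
\item the entries of $l\,Q(1/\lambda)$ indexed by $\sS$ are positive.
\end{itemize}
Write $P=\sum P_kt^k$ and $Q=\sum Q_kt^k$. For $m$ larger than all degrees in $M$, let $M^{(m)}$ be the matrix of the form \eqref{blocks} with
$$P^{(m)}=t^m\sum_kP_kZ^{m-k},\qquad Q^{(m)}=t^m\sum_kZ^{m-k}Q_k,$$
and with $D^{(m)}$ the part of $\hat M$ of degree $<2m$. Then $\hat{M^{(m)}}=\hat M$. For large $m$, the matrix $M^{(m)}$ depends only on $\hat M$, on $P$ modulo polynomial matrices of the form $P'(I-tZ)$, and on $Q$ modulo polynomial matrices of the form $(I-tZ)Q'$. If $M$ is a presentation, then $M\sim M^{(m)}$ by pushing.

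Now let $M$ be admissible. We have $\lambda^{-m}\sum P_kZ^{m-k}\to P(1/\lambda)\,rl$, and similarly for $Q$. So $M^{(m)}$ is a presentation for large $m$. Moreover, $M^{(m)}\sim(M^{(m)})^{(m')}=M^{(m')}$ for $m'\geq 2m$. Hence $M$ defines an equivalence class $[M]$ of presentations. If $M$ is itself a presentation, then it belongs to $[M]$.
\end{se}

\begin{lem}\label{step}
Let $M$ and $M'$ be admissible, let $i,j\in\sS$ be distinct, and let $k\geq1$. If $I-M'$ arises from $I-M$ by left or right multiplication by $e_{ij}(\pm t^k)$, then $[M]=[M']$.
\end{lem}

\begin{proof}
Exchanging $M$ and $M'$ if necessary, we may take the plus sign. For left multiplication, we have
$$I-\hat{M'}=e_{ij}(t^k)(I-\hat M),\qquad P'=e_{ij}(t^k)P,\qquad Q'=Q.$$
In particular, $\hat M_{ij}-t^k+t^k\hat M_{jj}=\hat{M'}_{ij}\geq0$. As $\hat M_{jj}$ has no constant term, $t^k$ occurs in $\hat M_{ij}$. So for large $m$, the presentation $M^{(m)}$ has an arrow of length $k$ from $i$ to $j$. The row move at this arrow gives a presentation $M''$ with $\hat{M''}=\hat{M'}$. Its off-diagonal blocks $e_{ij}(t^k)P^{(m)}$ and $Q^{(m)}$ are congruent to $P'$ and $Q'$ modulo $I-tZ$. Hence $M^{(m)}\sim M''\sim(M'')^{(m')}=(M')^{(m')}$ for large $m'$. For right multiplication, use the column move in the same way.
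\end{proof}

\begin{se}[Negligible sequences]\label{negl}
Put $\|\sum f_Nt^N\|=\sum|f_N|\lambda^{-N}$, and let the norm of a matrix be the sum of the norms of its entries. This norm is submultiplicative. Consider the sequences $(e_{ij}(f_n))_{n\geq1}$ with $i,j\in\sS$, $f_n\in\Z[t]$ and $\|f_n\|\to0$. We call a sequence of matrices \emph{negligible} if it is a termwise product of finitely many such sequences.

Negligible sequences form a group, which is stable under conjugation by any fixed $e_{pq}(f)$ with $p,q\in\sS$ and $f\in\Z[t]$. This follows from a standard commutator argument in algebraic $K$-theory. If $(p,q)\neq(j,i)$, the conjugate of $e_{ij}(f_n)$ is $e_{ij}(f_n)$ times at most one elementary matrix with entry $\pm ff_n$. If $(p,q)=(j,i)$, we factor $f_n=t^{m_n}f'_n$, with both factors tending to zero. To do so, when $0<\|f_n\|<1$, let $m_n$ be maximal with $\lambda^{-m_n}\geq\|f_n\|^{1/2}$. Then $t^{m_n}$ divides $f_n$, because the coefficients are integers, and $\|f_n'\|\leq\|f_n\|^{1/2}$. (Take $m_n=n$ if $f_n=0$, and $m_n=0$ if $\|f_n\|\geq1$.) For a third index $i'\in\sS$ we have $e_{ij}(f_n)=[e_{ii'}(t^{m_n}),e_{i'j}(f'_n)]$, and the first case applies to each of the four factors.
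\end{se}

\begin{prop}\label{stab}
Let $M_n$ and $M_n'$, for $n\geq1$, be presentations on $\{*\}\sqcup\sS\sqcup\sZ$ with $\sZ\times\sZ$-block $tZ$, such that $\|M_n\|$ is bounded. Assume the following.
\begin{enumerate}
\item[\textup{(i)}] There is a presentation $M_0$, with $M_0\leq M_n$ and $M_0\leq M_n'$ for all $n$, in which $*$ has an arrow to $\sZ$, every state of $\sS$ lies on a path from $\sZ$ to $\sZ$, and the $\sS\times\sS$-block has even coefficients.
\item[\textup{(ii)}] $I-M'_n=E_n(I-M_n)F_n$ for negligible sequences $(E_n)$ and $(F_n)$.
\end{enumerate}
Then $M_n\sim M'_n$ for all large $n$.
\end{prop}

\begin{proof}
We first connect every state of $\sS$ directly to $\sZ$. For each state of $\sS$ that has no arrow to $\sZ$ in $M_0$, select the first arrow of a path to $\sZ$ in $M_0$ with as few arrows as possible. For each state of $\sS$ that has no arrow from $\sZ$, select the last arrow of such a path from $\sZ$. The selected arrows run between states of $\sS$, and by evenness we can take them all distinct. In $M_n$ and $M_n'$, perform the row moves at the arrows of the first kind, and then the column moves at those of the second kind, each time in order of increasing distance from $\sZ$. This is possible, since a move deletes only its own arrow.

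These moves multiply $I-M_n$ and $I-M_n'$ by fixed elementary matrices with indices in $\sS$. So the norms stay bounded, the block $tZ$ is unchanged, and (ii) persists by \ref{negl}. We may therefore assume that every state of $\{*\}\sqcup\sS$ has an arrow to $\sZ$, and every state of $\sS$ has an arrow from $\sZ$, with these arrows independent of $n$.

Write $P,Q$ for the blocks of $M_n$. By primitivity of $Z$ and boundedness of $\|M_n\|$, there are constants $c,C,N_0>0$, independent of $n$, with the following properties for all $i\in\{*\}\sqcup\sS$ and $j\in\sS$.
\begin{itemize}
\item The coefficient of $t^N$ in $(\hat{M_n})_{ij}$ is at most $C\lambda^N$ for all $N$, and at least $c\lambda^N$ for $N\geq N_0$.
\item The numbers $(P(1/\lambda)r)_i$ and $(lQ(1/\lambda))_j$ lie between $c$ and $C$.
\end{itemize}
Let $E$ and $F$ be matrices over $\Z[t]$ that equal the identity outside $\sS\times\sS$, with $\|E-I\|,\|F-I\|<\eta<1$. Define $M$ by $I-M=E(I-M_n)F$. Then $M$ has off-diagonal blocks $EP$ and $QF$, and $I-\hat M=E(I-\hat{M_n})F$. The coefficients of $t^N$ in $\hat M-\hat{M_n}$ are therefore integers of absolute value at most $C'\eta\lambda^N$, with $C'$ independent of $n$ and $N$. For small $\eta$, they vanish when $N<N_0$, and they are smaller than $c\lambda^N$ for all $N$. So $\hat M\geq0$. The other two conditions in \ref{adm} also hold for small $\eta$, because $E(1/\lambda)$ and $F(1/\lambda)$ are within $\eta$ of $I$. We conclude that there is an $\eta>0$, independent of $n$, for which every such $M$ is admissible.

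Split each factor $e_{ij}(f)$ of $E_n$ and $F_n$ into factors $e_{ij}(\pm t^k)$, one for each monomial of $f$, counted with multiplicity. A partial product of these is $e_{ij}(f')$ with $\|f'\|\leq\|f\|$. So for large $n$, all exponents $k$ are positive, and all partial products of $E_n$ and of $F_n$ are within $\eta$ of $I$. Lemma \ref{step} applies at each step, and gives $[M_n]=[M'_n]$.
\end{proof}

\begin{se}[A chiral block]\label{block}
Let $\Omega=\{\pm\ve_1,\pm\ve_2,\pm\ve_3\}\subset\R^3$ be the set of face centres of a cube. We define an edge-coloured multigraph $\Sigma$ with three kinds of vertices: the $6$ vectors $\va\in\Omega$, the $12$ pairs $(\va,\pm\vb)$ of a vector and a perpendicular axis, and the $24$ pairs $(\va,\vb)$ of perpendicular vectors in $\Omega$. Its edges are as follows.
\begin{itemize}
\item Colour $1$ joins $\va$ to $(\va,\pm\vb)$.
\item Colour $2$ joins $(\va,\pm\vb)$ to $(\va,\vb)$.
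\item Colour $3$ joins $(\va,\vb)$ to $(\vb,\va)$.
\item Colour $4$ joins $(\va,\vb)$ to $(-\va,\va\times\vb)$.
\item Colour $5$ joins each vertex, by $d-3$ parallel edges, to the vertex obtained by replacing $\va$ with $-\va$.
\end{itemize}
The last three rules are involutions without fixed points. So the vertices in $\Omega$ have degree $d-1$, and all others have degree $d$. The graph $\Sigma$ is connected, and the rotations of the cube act on it.

\emph{No colour-preserving automorphism of $\Sigma$ induces $\va\mapsto-\va$ on $\Omega$.} Indeed, $(\va,\vb)$ is the third vertex on the unique path with colours $1,2,3,2,1$ from $\va$ to $\vb$. So such an automorphism would map every $(\va,\vb)$ to $(-\va,-\vb)$. But colour $4$ joins $(-\va,-\vb)$ to $(\va,\va\times\vb)$, and not to $(\va,-\va\times\vb)$.

Nevertheless, $\va\mapsto-\va$ is an integral combination of rotations. For $\{i,j,k\}=\{1,2,3\}$, let $\kappa_k$ be the half-turn that exchanges $\ve_i$ and $\ve_j$ and negates $\ve_k$. Let $\rho$ permute $\ve_1,\ve_2,\ve_3$ cyclically, and put
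$$u=\kappa_1+\kappa_2+\kappa_3-\rho-\rho^{-1}$$
in the group ring. The three half-turns send $\ve_1$ to $-\ve_1,\ve_3,\ve_2$, and $\rho^{\pm1}$ send it to $\ve_2,\ve_3$. By symmetry, in the permutation module with basis $(\delta_{\va})_{\va\in\Omega}$ we have
\begin{equation}\label{cube} u\,\delta_{\va}=\delta_{-\va}\qquad\text{for all }\va\in\Omega. \end{equation}
\end{se}

\begin{se}[The graphs]\label{graphs}
Order $\Omega$ in some way, and arrange $\Z/2k\times\Omega$ lexicographically on a cycle of length $12k$, with edges of colour $6$. Join $(i,\va)$ to $(i,-\va)$ by $d-3$ edges of colour $7$. Given signs $\varepsilon\in\{\pm1\}^{\Z/2k}$, take one copy of $\Sigma$ for each $i$, and join $(i,\va)$ to the vertex $\varepsilon_i\va$ of the $i$-th copy by an edge of colour $0$.

A \emph{bead} is the complete graph $K_{d+1}$ with one edge removed. Replace each edge of colour $j\geq1$ by a chain of $j$ beads, linked to each other and to the two endpoints by $j+1$ edges at their vertices of degree $d-1$. The result is a connected simple $d$-regular graph $X_\varepsilon$ on $c_dk$ vertices, where $c_d$ depends only on $d$. It contains $2k$ copies of the graph $H$ that arises from $\Sigma$. We call these the \emph{blocks}.

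The coloured graph can be read off from $X_\varepsilon$: its vertices are those that lie in no triangle, and the chains are the components that remain when these are deleted. So an isomorphism $X_\varepsilon\to X_{\varepsilon'}$ induces one of the $24k$ symmetries of the cycle. If it induces the identity, then it maps $\varepsilon_i\va$ to $\varepsilon'_i\va$ in the $i$-th copy of $\Sigma$, and $\varepsilon=\varepsilon'$ by \ref{block}. Hence, for given $\varepsilon$, at most $24k$ vectors $\varepsilon'$ satisfy $X_{\varepsilon'}\cong X_\varepsilon$.
\end{se}

\begin{prop}\label{flip}
Let $k$ be large in terms of $d$. Suppose that $\varepsilon$ and $\varepsilon'$ differ in exactly two places, and let $v$ be a vertex outside the two corresponding blocks. Then $M(X_\varepsilon,v)\sim M(X_{\varepsilon'},v)$ and $M(X_\varepsilon)\sim M(X_{\varepsilon'})$.
\end{prop}

\begin{proof}
Let $M,M'$ be either of these two pairs of presentations.

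\emph{Step 1: the states.} Let $R$ be the graph that remains when the two blocks are deleted. Put $\sZ=\mathbf ER$ and $Z=\TT_R$. Let $\sS$ consist of the other oriented edges. These are the edges of the two blocks, and both orientations of the twelve edges that attach them to $R$. We call the latter \emph{ports}, and we label them by their orientation and their endpoint in $R$. Then $M$ and $M'$ have the same states.

Both $R$ and $H$ are connected, have degrees at least two, and contain cycles of lengths $3$ and $4$ in a bead. So $Z$ and $\TT_H$ are primitive. The row sums of $\TT_H$ are at most $d-1$, and some are smaller, so its spectral radius is less than $d-1$. The Perron eigenvalue $\lambda$ of $Z$ is at least the average degree of $R$ minus one \cite{AHL}, that is, $\lambda\geq d-1-12/|VR|$. We take $k$ so large that $\lambda$ exceeds the spectral radius of $\TT_H$. With $G=\TT_H\oplus\TT_H$ and $L=I-tG$, we then have
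\begin{equation}\label{conv} \sum_{n\geq0}\|(tG)^n\|<\infty. \end{equation}

\emph{Step 2: transplantation.} The rotations act on $H$; a chain is reversed by exchanging the two special vertices of each bead and reversing the order of the beads. So $u$ defines a matrix indexed by $\mathbf EH$, which commutes with $\TT_H$ and fixes constant row and column vectors. Let $\mathrm{in}_{\va}$ be the indicator column of the edges of $H$ that end at $\va$, and $\mathrm{out}_{\va}$ the indicator row of those that start at $\va$. By \eqref{cube}, and since $u$ is invariant under inversion in the group,
$$u\,\mathrm{in}_{\va}=\mathrm{in}_{-\va},\qquad \mathrm{out}_{\va}\,u=\mathrm{out}_{-\va}.$$
The matrix $u$ need not be invertible, and this is why we use two blocks. As in Whitehead's lemma, put
\begin{equation}\label{white}
W(z)=e_{12}(z)e_{21}(-z)e_{12}(z)\bigl(e_{12}(1)e_{21}(-1)e_{12}(1)\bigr)^{-1}=\begin{pmatrix}2z-z^3&z^2-1\\1-z^2&z\end{pmatrix}.
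\end{equation}
This lies in $\mathrm{SL}_2(\Z[z])$. It satisfies $W(1)=I$ and $W(z)^{\pm1}\equiv zI$ modulo $z^2-1$. Hence $U=W(u)$ is invertible over $\Z$ and commutes with $G$. The matrices $U^{\pm1}$ fix the rows and columns that are constant on each block, and they act as $\va\mapsto-\va$ on the vectors $\mathrm{in}_{\va}$ and $\mathrm{out}_{\va}$ of either block. Therefore, if we list the edges of the two blocks last,
$$M=\begin{pmatrix}D&P\\Q&tG\end{pmatrix},\qquad M'=\begin{pmatrix}D&PU^{-1}\\UQ&tG\end{pmatrix}.$$
From now on, block notation refers to this decomposition. The only non-zero columns of $Q$ are those of the outgoing ports. The only non-zero rows of $P$ are those of the incoming ports, and possibly the row of $*$, which is constant.

\emph{Step 3: making the difference small.} Fix $m$ such that all entries of $\TT_H^m$ are at least $2$. Let $P^\circ$ have entry $2t^{m+1}$ from each incoming port to each edge of its block, and zeros elsewhere. Let $Q^\circ$ have entry $2t^{m+1}$ from each edge of a block to each outgoing port of that block, and zeros elsewhere. Then
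$$P(tG)^m=P^\circ+P^\bullet,\qquad (tG)^mQ=Q^\circ+Q^\bullet,$$
with $P^\bullet,Q^\bullet\geq0$. The same holds for $M'$, with the same $P^\circ$ and $Q^\circ$. As these are fixed by $U^{\pm1}$, the non-negative remainders for $M'$ are $P^\bullet U^{-1}$ and $UQ^\bullet$.

We apply \ref{push} with $G$ in place of $Z$. We push both off-diagonal blocks $m$ times, and then push only the remainders $n$ more times. This gives presentations
$$M\sim M_n=\begin{pmatrix}D_n&P_n\\Q_n&tG\end{pmatrix},\qquad M'\sim M'_n=\begin{pmatrix}D_n&P_nU^{-1}\\UQ_n&tG\end{pmatrix},$$
where
$$P_n=P^\circ+P^\bullet(tG)^n,\qquad Q_n=Q^\circ+(tG)^nQ^\bullet,\qquad D_n=D+PL^{-1}Q-P_nL^{-1}Q_n.$$
The block $D_n$ is the same for both, because $U$ commutes with $L$. By \eqref{conv}, $\|M_n\|$ is bounded. The rows and columns indexed by $\sZ$ have not changed. Let $M_0$ consist of these rows and columns, together with $P^\circ$ and $Q^\circ$. Each incoming port has an arrow from $\sZ$, each outgoing port has an arrow to $\sZ$, and $*$ has an arrow to $\sZ$ because $v$ lies in $R$. So $M_0$ satisfies condition (i) of Proposition \ref{stab}.

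\emph{Step 4: making the transplantation small.} Put
$$u_n=I+(t\TT_H)^n(u-I),\qquad U_n=W(u_n).$$
Then $U_n$ commutes with $G$, and $U_n^{\pm1}$ fix the rows and columns that are constant on each block. By \eqref{white}, $U_n$ is a product of three block elementary matrices with entries $\pm(u_n-I)$, each conjugated by a fixed product of elementary matrices. Since $\|u_n-I\|\to0$, the sequence $(U_n)$ is negligible by \ref{negl}. Furthermore,
$$u_n-u=-(I-t\TT_H)\sum_{j<n}(t\TT_H)^j(u-I).$$
Since $W(z)^{\pm1}$ are polynomial in $z$, it follows that $U_n^{\pm1}-U^{\pm1}=LV_n^{\pm}$ for matrices $V^\pm_n$ over $\Z[t]$ that commute with $G$ and, by \eqref{conv}, have bounded norm. Both $U_n^{\pm1}$ and $U^{\pm1}$ fix $P^\circ$ and $Q^\circ$. So
\begin{align*}
P_nU_n^{-1}&=P_nU^{-1}+y_nL, & y_n&:=P^\bullet(tG)^nV_n^-,\\
U_nQ_n&=UQ_n+Lz_n, & z_n&:=V_n^+(tG)^nQ^\bullet,
\end{align*}
and $\|y_n\|,\|z_n\|\to0$. The non-zero columns of $z_n$ belong to ports. So do the non-zero rows of $y_n$, because the row of $*$ in $P_n$ is fixed by both $U_n^{-1}$ and $U^{-1}$. We claim that
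$$I-M'_n=\begin{pmatrix}I&y_n\\0&I\end{pmatrix}\begin{pmatrix}I&0\\0&U_n\end{pmatrix}(I-M_n)\begin{pmatrix}I&0\\0&U_n^{-1}\end{pmatrix}\begin{pmatrix}I&0\\z_n&I\end{pmatrix}.$$
Indeed, both sides have lower right block $L$ and off-diagonal blocks $-P_nU^{-1}$ and $-UQ_n$. They also have the same Schur complement $I-D_n-P_nL^{-1}Q_n$ with respect to $L$. So the upper left blocks agree as well.

This is condition (ii) of Proposition \ref{stab}. Hence $M\sim M_n\sim M'_n\sim M'$ for large $n$.
\end{proof}

\begin{se}[End of the proof]\label{end}
Consider the sign vectors with exactly $k$ minus signs. By \ref{graphs}, they give at least $\binom{2k}{k}/(24k)$ isomorphism classes of graphs. Two such vectors $\varepsilon$ and $\varepsilon'$ differ in an even number of places. So repeated use of Proposition \ref{flip}, together with \ref{pres}, proves (b) and (c). It also proves (a), with $v'=v$, for every vertex $v$ outside the blocks.

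For the other vertices, choose a permutation $\pi$ of $\Z/2k$ with $\varepsilon'_{\pi(i)}=\varepsilon_i$ for all $i$. If $v$ lies in block $i$ of $X_\varepsilon$, let $v'$ be the same vertex of $H$ in block $\pi(i)$ of $X_{\varepsilon'}$. Translation of $\Z/2k$ by $\pi(i)-i$ gives an isomorphism $X_\varepsilon\isomto X_{\varepsilon''}$ that maps $v$ to $v'$, where $\varepsilon''$ is a translate of $\varepsilon$. The vectors $\varepsilon''$ and $\varepsilon'$ agree at $\pi(i)$ and differ in an even number of other places. So $M(X_{\varepsilon''},v')\sim M(X_{\varepsilon'},v')$ by Proposition \ref{flip}, which completes the proof of (a). \hfill$\Box$
\end{se}

\begin{remark}
The graphs $X_\varepsilon$ are large and have a lot of local symmetry. Two questions remain open here: what is the smallest Betti number for which a single system $(A_X,\sigma^v)$ can fail to determine $X$, and does such a system determine almost all graphs?
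\end{remark}

\begin{thebibliography}{99}

\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial, \emph{The Moore bound for irregular graphs}, Graphs Combin. \textbf{18} (2002), 53--57.

\bibitem{Bass} H.~Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat. J. Math. \textbf{3} (1992), 717--797.

\bibitem{Berard} P.~B\'erard, \emph{Transplantation et isospectralit\'e I}, Math. Ann. \textbf{292} (1992), 547--559.

\bibitem{BKR} M.~Boyle, K.~H.~Kim and F.~W.~Roush, \emph{Path methods for strong shift equivalence of positive matrices}, Acta Appl. Math. \textbf{126} (2013), 65--115.

\bibitem{BW} M.~Boyle and J.~B.~Wagoner, \emph{Positive algebraic $K$-theory and shifts of finite type}, in: Modern dynamical systems and applications, Cambridge Univ. Press, 2004, 45--66.

\bibitem{BK} O.~Bratteli and A.~Kishimoto, \emph{Trace scaling automorphisms of certain stable AF algebras II}, Q. J. Math. \textbf{51} (2000), 131--154.

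\bibitem{BLRS} N.~Brownlowe, M.~Laca, D.~Robertson and A.~Sims, \emph{Reconstructing directed graphs from generalized gauge actions on their Toeplitz algebras}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 2632--2641.

\bibitem{CDE} T.~M.~Carlsen, A.~Dor-On and S.~Eilers, \emph{Shift equivalences through the lens of Cuntz--Krieger algebras}, Anal. PDE \textbf{17} (2024); arXiv:2011.10320.

\bibitem{CR} T.~M.~Carlsen and J.~Rout, \emph{Diagonal-preserving gauge-invariant isomorphisms of graph $C^*$-algebras}, J. Funct. Anal. \textbf{273} (2017), 2981--2993.

\bibitem{CorKool} G.~Cornelissen and J.~Kool, \emph{Rigidity and reconstruction for graphs}, arXiv:1601.08130.

\bibitem{CM} G.~Cornelissen and M.~Marcolli, \emph{Graph reconstruction and quantum statistical mechanics}, J. Geom. Phys. \textbf{72} (2013), 110--117. Numbering as in arXiv:1209.5783v1.

\bibitem{Croke} C.~B.~Croke, \emph{Rigidity for surfaces of non-positive curvature}, Comment. Math. Helv. \textbf{65} (1990), 150--169.

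\bibitem{CK} J.~Cuntz and W.~Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{KOR} K.~H.~Kim, N.~S.~Ormes and F.~W.~Roush, \emph{The spectra of nonnegative integer matrices via formal power series}, J. Amer. Math. Soc. \textbf{13} (2000), 773--806.

\bibitem{KR} K.~H.~Kim and F.~W.~Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. \textbf{149} (1999), 545--558.

\bibitem{KS} M.~Kotani and T.~Sunada, \emph{Zeta functions of finite graphs}, J. Math. Sci. Univ. Tokyo \textbf{7} (2000), 7--25.

\bibitem{Otal} J.-P.~Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. \textbf{131} (1990), 151--162.

\bibitem{Renault} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{R} G.~Robertson, \emph{Boundary operator algebras for free uniform tree lattices}, Houston J. Math. \textbf{31} (2005), 913--935.

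\bibitem{Sunada} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem{Williams} R.~F.~Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. \textbf{98} (1973), 120--153; errata, \textbf{99} (1974), 380--381.

\end{thebibliography}

\end{document}
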